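\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{{\sf D}}
\newcommand{\V}{{\sf V}}
\newcommand{\dd}{{\rm d}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\w}{{\bf w}}
\newcommand{\cL}{\mathcal L}
\newcommand{\Lp}{\mathcal L_{\rm p}}
\newcommand{\Lpi}{\mathcal L_{{\rm p},\infty}}
\newcommand{\CL}{\mathop{\rm CL}\nolimits}
\newcommand{\Lie}{\mathop{\rm Lie}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}

\begin{document}

\par\noindent{\LARGE\bf The Structure of Potential Conservation Laws\par}

{\vspace{6mm}\par\noindent\hspace*{8mm}\parbox{140mm}{\small
Kunzinger and Popovych proved that a conservation law of a potential system is induced
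by a local one exactly when one of its characteristics is identically free of potentials.
We extend this theorem to potentials of any form degree and describe the laws that are not induced.
For potentials of positive degree without gauges, every conservation law is an exterior polynomial
in the undifferentiated potentials. This determines all conservation laws of standard potential systems.
Over a Kovalevskaya system in three or more independent variables, all of them are induced.
For two-dimensional potential systems and Abelian coverings, under a normality-type hypothesis,
we find all conservation laws whose characteristics are free of potentials merely on solutions.
They are induced if there are fewer potentials than independent variables, and this bound is sharp.
This corrects the known criterion for purely potential conservation laws.
}\par\vspace{4mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
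\end{center}

\section{Introduction}

Bluman, Cheviakov and Ivanova~\cite{BCI} showed that a conservation law of a potential system comes from
a local conservation law whenever its characteristic is a function of the independent variables alone.
Kunzinger and Popovych \cite[Theorem~1]{KP} developed this result into an equivalence.
They considered two-dimensional potential systems, Abelian coverings and standard potential systems
without gauges over a totally nondegenerate system. In each case a conservation law is induced by a local one
if and only if one of its characteristics involves neither the potentials nor their derivatives.
To our knowledge, this is still the strongest general result on the subject.

It leaves three problems open.
First, the condition on the characteristic must hold identically, whereas in computations a characteristic
is often known only on solutions. Constrained derivatives can be eliminated from the characteristics
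of a system in extended Kovalevskaya form (see~\cite{PB}), but the elimination of all derivatives of potentials
is a different operation. Its effects were named in~\cite{PC} as a subject for further study.
Second, the theorem does not say what the remaining, \emph{purely potential}, conservation laws look like
or whether they exist. For underdetermined potential systems over well-posed systems it is known that symmetries project
to local ones~\cite{AB} and that conservation laws are gauge invariant up to trivial terms~\cite{AT}.
Third, the potentials generated by conservation laws of intermediate degree~\cite{CB},
such as the electromagnetic ones, are not covered.

We address all three problems.
Let $\cL$ be a system $L^\mu[u]=0$ in $n\geqslant2$ independent variables, let $\D$ be the total exterior differential,
and let $H^q(\cL)$ be its cohomology on the solutions of~$\cL$. Thus $\CL(\cL)=H^{n-1}(\cL)$ is the space of conservation laws.
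Choose forms $\omega^1[u],\dots,\omega^p[u]$ that are closed on solutions.
The \emph{potential system}~$\Lp$ consists of~$\cL$ and the equations
\begin{equation}\label{pot}
\D v^s=\omega^s,\qquad s=1,\dots,p,
\end{equation}
where $v^s$ is a form of degree $k_s$, $0\leqslant k_s\leqslant n-2$.
The cases treated in~\cite{KP} are $k_s\equiv0$ (two-dimensional potential systems and Abelian coverings)
and $k_s\equiv n-2$ (standard potentials).
The components of a characteristic that multiply~\eqref{pot} make up forms~$\alpha_s$, its \emph{potential components}.
We call a characteristic \emph{local} if it involves neither $v$ nor its derivatives,
\emph{gauge invariant} if it involves $v$ only through $\D v$ and the total derivatives of~$\D v$,
and \emph{weakly local} if it coincides on solutions with a tuple of differential functions of~$u$.
Each of these properties implies the next one. Our main results are collected in the following statement.

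\begin{theorem}\label{main}
Let the system $\cL$ be totally nondegenerate.

{\rm A.} For potentials of arbitrary degrees, a conservation law of~$\Lp$ is induced if and only if it has a local characteristic.
It has a gauge-invariant characteristic if and only if it contains a form $v^s\wedge P_s(\omega)+\eta[u]$,
where the $P_s$ are exterior polynomials with constant coefficients.
If all $k_s$ are positive, then every conservation law of~$\Lp$ contains an exterior polynomial
in $v^1,\dots,v^p$ whose coefficients are forms free of potentials.

{\rm B.} Let the potentials be standard and $n\geqslant3$. For $n=3$ let the classes of the $\omega^s$ be linearly independent over $H^0(\cL)$. Then
\[
\CL(\Lp)/\{\mbox{induced laws}\}\;\cong\;\{(\theta_s)\in H^1(\cL)^p\mid \omega^s\wedge\theta_s=0\mbox{ in }H^n(\cL)\}.
\]
A conservation law is induced if and only if the potential components of an arbitrarily chosen characteristic are exact on~$\Lp$.
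If $H^1(\cL)=0$, then every conservation law is induced.

{\rm C.} Let all $k_s$ vanish and let $\Lp$ have the two-line property (Definition~\ref{twoline}). Then
\[
\{\mbox{laws with a weakly local characteristic}\}/\{\mbox{induced laws}\}\;\cong\;
\{c\in\Lambda^n\R^p\mid c(\omega)=0\mbox{ in }H^n(\cL)\},
\]
where $c(\omega)=c_{s_1\dots s_n}\omega^{s_1}\wedge\dots\wedge\omega^{s_n}$.
A law with a weakly local characteristic is induced if and only if the potential components of this characteristic are exact on~$\cL$.
This always happens for $p<n$. For every~$n$ it can fail when $p=n$.
\end{theorem}

Part~A contains the theorem of~\cite{KP} quoted above and needs no further hypotheses.
In part~B, the equalities $H^0(\cL)=\R$ and $H^1(\cL)=0$ hold for every Kovalevskaya system with a contractible solution manifold.
Part~C does need an extra hypothesis. Apart from regularity and trivial topology, it is enough
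that $\Lp$ be equivalent to a Kovalevskaya system or, for $n=2$, that $\Lp$ have no nonconstant local first integrals.
Some such hypothesis is natural, since in general even a characteristic that vanishes on solutions
can belong to a nontrivial conservation law~\cite{Dr}.
Part~C shows that the criterion in terms of completely reduced characteristics, as stated in the introduction of~\cite{KP},
needs a correction. We also prove a result for general coverings with $n=2$ (Theorem~\ref{general}).
Gauged potential systems are not considered.

Several tools are borrowed.
In the case of no equations on~$u$, $\omega^s=0$ and polynomial dependence on the jets, Theorem~\ref{reduction} below is
the covariant Poincar\'e lemma of gauge theory, see \cite[Theorem~6.2]{HKS} and the references there.
The closest general result that we know is the computation of the local BRST cohomology of AKSZ models
by Barnich and Grigoriev~\cite{BG}, see also~\cite{Va}. Here the initial system is arbitrary and the dependence on potentials is only smooth.
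The algebra~$\mathcal M$ of Section~\ref{SecDegree} is an elementary extension in the sense of Sullivan's theory~\cite{Su}.
We use Vinogradov's two-line theorem~\cite{Vi} and the standard technique of descent equations.
The appearance of $\Lambda^n\R^p$ reflects the known role of Lie algebra cohomology in invariant variational bicomplexes~\cite{AP}.
For the relation between invariance of a conservation law and that of its characteristic see~\cite{AK}.

Sections~\ref{SecBasic} and~\ref{SecPoincare} fix the setting and provide the algebraic lemmas.
Part~A is proved in Section~\ref{SecDegree}.
Section~\ref{SecOnShell} explains what can be read off from the values of a characteristic on solutions.
Abelian coverings, standard potentials and general coverings follow in Sections~\ref{SecAbelian}--\ref{SecGeneral}.
The corrected criterion in Section~\ref{SecCriterion} and the examples in Section~\ref{SecExamples} complete the proof of part~C.

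\section{Conservation laws, potentials and characteristics}\label{SecBasic}

A differential function $f[u]$ is a smooth function of $x=(x_1,\dots,x_n)$ and finitely many derivatives of~$u$.
As in~\cite{KP}, we work on a totally star-shaped domain. The potentials and their derivatives take arbitrary values.
Repeated indices are summed, $D_i$ are the total derivatives, and $\beta$ denotes a multiindex.
A \emph{horizontal form} is a form in $\dd x_1,\dots,\dd x_n$ whose coefficients are differential functions.
We put $\D=\dd x_i\wedge D_i$ and $\vol=\dd x_1\wedge\dots\wedge\dd x_n$.
The words `closed' and `exact' refer to~$\D$ unless another differential is named.
By the \emph{total Poincar\'e lemma} \cite[Theorem~5.59]{Ol}, an identically closed horizontal form of degree $q<n$
is exact if $q>0$ and constant if $q=0$.

Let $\cL_\infty$ be the set of infinite jets on which all $D^\beta L^\mu$ vanish.
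Total nondegeneracy is used only through the following consequence.
A differential function vanishes on solutions if and only if it vanishes on~$\cL_\infty$,
and then it is a finite sum $a^{\mu\beta}[u]D^\beta L^\mu$.
Let $A$ be the algebra of restrictions of differential functions to~$\cL_\infty$.
Then $H^q(\cL)$ is the cohomology of the horizontal forms with coefficients in~$A$.
In particular, $H^0(\cL)$ is the ring of first integrals.
Conserved vectors correspond to $(n-1)$-forms closed on~$\cL_\infty$, and the trivial ones to forms exact on~$\cL_\infty$.

We need coordinates on~$\Lpi$.
At a point of~$\cL_\infty$, the total derivatives of $\omega^s$ are the Taylor coefficients of a closed form $\hat\omega^s$
with formal power series coefficients. Let $h$ be the radial homotopy operator on such formal forms.
The formal solutions of $\dd\hat v^s=\hat\omega^s$ are $\hat v^s=h\hat\omega^s+z^s$,
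where $z^s$ runs through the space $Z^{k_s}$ of closed formal $k_s$-forms. Therefore
\begin{equation}\label{product}
\Lpi=\cL_\infty\times Z,\qquad Z=Z^{k_1}\times\dots\times Z^{k_p}.
\end{equation}
Each jet coordinate of~$v$ restricts to the sum of a linear function on~$Z$ and an element of~$A$.
Hence the algebra~$\tilde A$ of restrictions of differential functions to~$\Lpi$ consists of the smooth functions
of finitely many jet variables of~$u$ and finitely many linear coordinates on~$Z$.
Any closed polynomial form can be added to a solution~$v^s$ of~\eqref{pot}.
So vanishing on solutions and vanishing on~$\Lpi$ are again the same thing.

A conservation law of~$\Lp$ is \emph{induced} if it belongs to the image of $\CL(\cL)\to\CL(\Lp)$.
By~\eqref{product}, this is equivalent to its containing a form free of potentials.
A tuple $\lambda=(\alpha_s,\gamma^\mu)$, where $\alpha_s$ is a horizontal form of degree $n-1-k_s$,
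is a \emph{characteristic} of a conservation law if some form~$\Phi$ in this law satisfies the identity
\begin{equation}\label{char}
\D\Phi=(\D v^s-\omega^s)\wedge\alpha_s+\gamma^\mu L^\mu\,\vol .
\end{equation}
Integration by parts shows that an induced law has a characteristic of the form $(0,\gamma^\mu[u])$.

\begin{note}
In the terminology of~\cite{KP} these are extended characteristics. The usual ones are those with $\gamma^\mu=0$
for the equations of~$\cL$ that are dropped from~$\Lp$ as differential consequences of the others.
The distinction does not affect the existence of local, gauge-invariant or weakly local characteristics.
Indeed, take an identity expressing a dropped equation through the total derivatives of the retained ones,
and substitute $h\hat\omega$ for the jet of~$v$. The coefficients become free of potentials.
The jet of $\D v-\omega$ becomes $-h\,\dd\hat\omega$, which is linear, with constant coefficients,
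in the total derivatives of $\D\omega=-\D(\D v-\omega)$.
Thus the dropped equation is expressed through the retained ones with coefficients free of potentials.
Inserting this expression in~\eqref{char} and integrating by parts preserves each of the three properties.
\end{note}

\section{A Poincar\'e lemma with coefficients}\label{SecPoincare}

In this section a \emph{module} is a real vector space~$N$ with commuting operators $D_1,\dots,D_n$,
that is, a module over $\R[D_1,\dots,D_n]$.
Tensor products are taken over~$\R$, and the $D_i$ act on them by the Leibniz rule.
We write $\Omega(N)$ for the complex of $N$-valued forms in $\dd x_1,\dots,\dd x_n$ with the differential~$\D$,
and $H^q(N)$ for its cohomology. A short exact sequence of modules gives a long exact sequence of these groups.

A cochain map is an \emph{$n$-equivalence} if it is bijective on $H^q$ for $q<n$ and injective on~$H^n$.
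This means that its mapping cone has no cohomology in degrees less than~$n$.
Hence the property is preserved by compositions, direct sums and summands, extensions, increasing unions and upward shifts of degree.

\begin{lemma}\label{koszul}
Let $F$ be a free module with basis $w_1,\dots,w_m$, and let $N$ be any module.
Then $H^q(F\otimes N)=0$ for $q<n$. Integration by parts, $D^\beta w_j\otimes g\mapsto w_j\otimes(-D)^\beta g$,
identifies $H^n(F\otimes N)$ with~$N^m$.
\end{lemma}

\begin{proof}
We recall the classical argument. Filter $F\otimes N$ by the order $|\beta|$ of the elements $D^\beta w_j$.
On the terms of top order, $\D$ acts as the differential $\xi_i\,\dd x_i\wedge{}$ of the Koszul complex
of $\R[\xi_1,\dots,\xi_n]$, tensored with the vector space~$N^m$. This complex is exact in degrees $q<n$.
So the order of a closed $q$-form can be lowered by subtracting exact forms, until the form vanishes.
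In degree~$n$, integration by parts changes any form by an exact one and annihilates the exact forms.
\end{proof}

Let $F_k$ be the free module generated by the components of a generic $k$-form $\w_k=\sum_{|I|=k}w_I\,\dd x_I$.
Let $W_k$ be its quotient by the submodule generated by the components of~$\D\w_k$.
Thus $F_k$ and $W_k$ are the spaces of linear coordinates on all formal $k$-forms and on~$Z^k$, respectively, and $W_0=\R$.
Dualizing the formal Poincar\'e lemma, we get the exact sequence
\begin{equation}\label{syzygy}
0\to W_{k+1}\to F_k\to W_k\to0,\qquad \w_{k+1}\mapsto\D\w_k .
\end{equation}

\begin{lemma}\label{shift}
For any module~$N$ the following holds.

1) The map $\theta\mapsto\w_k\wedge\theta$ is an $n$-equivalence from $\Omega(N)$, shifted up by~$k$, to $\Omega(W_k\otimes N)$.

2) The kernel of $H^n(W_{k+1}\otimes N)\to H^n(F_k\otimes N)$ consists of the classes of the forms
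$\w_{k+1}\wedge\theta$ with closed $\theta\in\Omega^{n-1-k}(N)$.
\end{lemma}

\begin{proof}
Tensor~\eqref{syzygy} with~$N$. The connecting map $H^{q-1}(W_k\otimes N)\to H^q(W_{k+1}\otimes N)$ sends
$[\w_k\wedge\theta]$ to $[\w_{k+1}\wedge\theta]$ for closed~$\theta$.
By Lemma~\ref{koszul} it is bijective for $q<n$ and injective for $q=n$.
Statement~1 is trivial for $k=0$ and now follows by induction.
For $q=n$ the image of the connecting map is the kernel in statement~2, and its source is described by statement~1.
\end{proof}

Put $W=W_{k_1}\oplus\dots\oplus W_{k_p}$ and denote the generic form of the $s$-th summand by~$\w^s$.
Let $E$ be the graded vector space with a basis $e^1,\dots,e^p$ of degrees $k_1,\dots,k_p$.
By $S^rE$ we mean its graded symmetric power, in which elements of odd degree anticommute.
The powers $S^rW$ and $\Lambda^rW$ are the ordinary ones.

\begin{corollary}\label{powers}
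For any module $N$ and any~$r$, the substitution $e^s\mapsto\w^s$ gives $n$-equivalences
\[
E^{\otimes r}\otimes\Omega(N)\to\Omega(W^{\otimes r}\otimes N),\qquad
S^rE\otimes\Omega(N)\to\Omega(S^rW\otimes N).
\]
\end{corollary}

\begin{proof}
The first map sends $e^{s_1}\otimes\dots\otimes e^{s_r}\otimes\theta$ to $\w^{s_1}\wedge\dots\wedge\w^{s_r}\wedge\theta$,
where the $j$-th factor takes values in the $j$-th copy of~$W$.
It is obtained by applying Lemma~\ref{shift} successively to the modules $N$, $W\otimes N$, and so on.
It commutes with permutations of the factors, which act on $E^{\otimes r}$ with the Koszul signs.
The second map is the direct summand selected by symmetrization.
\end{proof}

\section{Potentials of arbitrary degree}\label{SecDegree}

Consider the algebra $\mathcal M=\bigoplus_rS^rE\otimes\Omega(A)$ of formal exterior polynomials in the~$e^s$
with coefficients in $\Omega(A)$. We extend $\D$ to a graded derivation of~$\mathcal M$ by $\D e^s=\omega^s$.

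\begin{theorem}\label{reduction}
Suppose that all $k_s$ are positive (the value $k_s=n-1$ is also admitted here).
Then the substitution $e^s\mapsto v^s$ induces isomorphisms $H^q(\mathcal M)\cong H^q(\Lp)$ for all $q<n$.
\end{theorem}

\begin{proof}
Let $\tilde A_{\rm pol}\subset\tilde A$ consist of the functions that are polynomial in the jet variables of~$v$, with coefficients in~$A$.
By~\eqref{product}, it is the polynomial algebra over~$A$ generated by~$W$.
The operators $D_i$ preserve its filtration by degree, and the successive quotients are the modules $S^rW\otimes A$.
Filter $\mathcal M$ by the degree in the~$e^s$.
On the successive quotients, the map $\mathcal M\to\Omega(\tilde A_{\rm pol})$ becomes the second map of Corollary~\ref{powers}.
Hence it is an $n$-equivalence.
It remains to prove that the module $Q=\tilde A/\tilde A_{\rm pol}$ has $H^q(Q)=0$ for $q<n$.

The differential along~$Z$,
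\[
\delta\colon\tilde A\to W\otimes\tilde A,\qquad \delta f=\sum_{s,I,\beta}D^\beta w^s_I\otimes\frac{\p f}{\p v^s_{I,\beta}},
\]
commutes with the~$D_i$. It extends to the de Rham differential along~$Z$ on $\Lambda^\bullet W\otimes\tilde A$,
which also commutes with the~$D_i$.
The radial homotopy in~$Z$ shows that this complex has cohomology~$A$ in degree zero and none elsewhere.
The homotopy preserves polynomials, so the same is true of $\Lambda^\bullet W\otimes\tilde A_{\rm pol}$.
Therefore the sequence of modules
\begin{equation}\label{resolution}
0\to Q\to W\otimes Q\to\Lambda^2W\otimes Q\to\cdots
\end{equation}
is exact.

Fix $q<n$ and assume that $H^j(Q)=0$ for $j<q$.
For $a\geqslant1$, the module $\Lambda^aW\otimes Q$ is a direct summand of $W^{\otimes a}\otimes Q$.
By Corollary~\ref{powers}, for $j\leqslant q$ the group $H^j(W^{\otimes a}\otimes Q)$ is a sum of groups $H^{j-k_{s_1}-\dots-k_{s_a}}(Q)$.
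These vanish because the $k_s$ are positive. Thus $H^j(\Lambda^aW\otimes Q)=0$ for $a\geqslant1$ and $j\leqslant q$.
Let $K^a$ be the kernel of~$\delta$ in $\Lambda^aW\otimes Q$.
By~\eqref{resolution}, $K^1\cong Q$ and the sequences $0\to K^a\to\Lambda^aW\otimes Q\to K^{a+1}\to0$ are exact.
Their connecting maps form a chain of surjections
\[
0=H^{-1}(K^{q+2})\to H^0(K^{q+1})\to\dots\to H^q(K^1)=H^q(Q).
\]
This completes the induction.
\end{proof}

The proof takes place entirely on $\Lpi$ and uses no nondegeneracy of~$\cL$.
If some potentials have degree zero, one can include them in the initial system and apply the theorem to the others.

\begin{theorem}\label{gauge}
Let $0\leqslant k_s\leqslant n-2$, and let $\mathcal F$ be a conservation law of~$\Lp$.

1) The law $\mathcal F$ has a gauge-invariant characteristic if and only if it contains a form
\begin{equation}\label{CS}
v^s\wedge P_s(\omega)+\eta[u],
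\end{equation}
where $P_s$ is an exterior polynomial with constant coefficients, of form degree $n-1-k_s$.

2) The law $\mathcal F$ has a local characteristic if and only if it is induced.
\end{theorem}

\begin{proof}
Put $f^s=\D v^s$, and let $B$ be the algebra of differential functions of $u$ and~$f$.
The jets of~$f$ are constrained only by $\D f^s=0$. So $B$ is the algebra~$\tilde A$ of the potential system $\D f^s=0$
over the empty system for~$u$, with potentials $f^s$ of degrees $k_s+1$.
By Theorem~\ref{reduction} and the total Poincar\'e lemma, every closed form in $\Omega^q(B)$ with $q<n$ is cohomologous
in $\Omega(B)$ to an exterior polynomial in the~$f^s$ with constant coefficients.
In this proof $W$, $\w^s$ and~$\delta$ refer to this auxiliary system, so that $W=\bigoplus_sW_{k_s+1}$.

Suppose that the characteristic in~\eqref{char} is gauge invariant. Then $U=\D\Phi$ belongs to $\Omega^n(B)$.
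The embeddings $W_{k_s+1}\to F_{k_s}$ take $\delta U$ to the linearization of~$U$ with respect to~$v$.
By Lemma~\ref{koszul}, the class of this linearization is the tuple of Euler--Lagrange expressions of~$U$ with respect to~$v$.
It vanishes since $U$ is a total divergence. Lemma~\ref{shift} and the previous paragraph give
\begin{equation}\label{deltaU}
\delta U=\w^s\wedge\bar P_s(f)+\D\xi
\end{equation}
with some exterior polynomials $\bar P_s$ and some $\xi\in\Omega^{n-1}(W\otimes B)$.
The map
\[
T\colon W\otimes B\to B,\qquad T(w\otimes g)=w[f]\int_0^1g[u,\tau f]\,\dd\tau,
\]
commutes with the~$D_i$ and satisfies $T\delta g=g-g|_{f=0}$. Applying it to~\eqref{deltaU}, we obtain
\[
\D\Phi-\D(\Phi|_{v=0})=f^s\wedge P_s(f)+\D T\xi,\qquad P_s(f)=\int_0^1\bar P_s(\tau f)\,\dd\tau .
\]
So the form $\Phi-\Phi|_{v=0}-T\xi-v^s\wedge P_s(f)$ is identically closed and hence exact.
On $\Lpi$ we have $f=\omega$, and thus $\mathcal F$ contains a form~\eqref{CS}.

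If the characteristic is local, then $\delta U=\w^s\wedge\alpha_s$, and the vanishing of the Euler--Lagrange expressions
means that $\D\alpha_s=0$ identically. As in~\cite{KP}, the total Poincar\'e lemma shows that $\alpha_s[u]$ is exact.
We can then take $\bar P_s=0$ in~\eqref{deltaU}, so $\mathcal F$ is induced. The converse in statement~2 was noted after~\eqref{char}.

Finally, let $\mathcal F$ contain~\eqref{CS}. Put $P(f)=f^s\wedge P_s(f)$. The form $\Phi=v^s\wedge P_s(f)+\eta$ belongs to~$\mathcal F$, and
\begin{equation}\label{CSchar}
\D\Phi=(f^s-\omega^s)\wedge\alpha_s+\bigl(P(\omega)+\D\eta\bigr),\qquad
\alpha_s=\int_0^1\frac{\p P}{\p f^s}\bigl(\omega+\tau(f-\omega)\bigr)\,\dd\tau,
\end{equation}
with left derivatives. The form $P(\omega)+\D\eta$ is free of potentials and vanishes on solutions.
Hence it equals $\gamma^\mu[u]L^\mu\,\vol+\D\hat\eta$, where $\hat\eta$ vanishes on solutions.
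The characteristic $(\alpha_s,\gamma^\mu)$ of the form $\Phi-\hat\eta$ is gauge invariant.
\end{proof}

Theorems~\ref{reduction} and~\ref{gauge} together give part~A of Theorem~\ref{main}.

\begin{corollary}
For Abelian coverings with $p<n$ and for standard potential systems with $n\geqslant3$,
every conservation law with a gauge-invariant characteristic is induced.
\end{corollary}

\begin{proof}
In these cases the $f^s$ have no nonzero exterior monomial of form degree~$n$.
So $v^s\wedge P_s(f)$ is identically closed and hence exact.
\end{proof}

\section{Characteristics on the solution manifold}\label{SecOnShell}

In this section $v^1,\dots,v^p$ are scalars, and $\Lp$ may be a general covering.
That is, the coefficients of $\omega^s=G^{si}\dd x_i$ may also depend on the undifferentiated $v\in\R^p$,
and~\eqref{pot} is compatible on~$\cL_\infty$. The case $p=0$, in which $\Lp=\cL$, is included.

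Whenever the notions of this section are used, we assume that $\cL$ is \emph{regular}: the images $\cL_{(k)}$ of $\cL_\infty$
in the jet spaces of finite order are closed submanifolds, and the projections between them are submersions.
Differential forms on $\Lpi=\cL_\infty\times\R^p$ are pullbacks of forms on the manifolds $\cL_{(k)}\times\R^p$.
A form has \emph{type} $(a,q)$ if it has contact degree~$a$ and horizontal degree~$q$.
The de Rham differential splits as $\dd=\D+\V$, where $\D=\dd x_i\wedge\Lie_{D_i}$, $\V$ is the vertical differential,
and $\D\V=-\V\D$, see~\cite{Bo}. We put $X_s=\p/\p v^s$. An exact form of horizontal degree zero is understood to be zero.

\begin{lemma}\label{green}
If $\Phi$ and $\lambda=(\alpha_s,\gamma^\mu)$ satisfy~\eqref{char}, then on $\Lpi$ we have
\begin{equation}\label{sigma}
\V\Phi+\D\rho=\sigma
\end{equation}
for some forms $\rho$ and~$\sigma$ of types $(1,n-2)$ and $(1,n-1)$, with the following properties.

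1) $i_{X_s}\sigma=\alpha_s$.

2) If the covering is Abelian and $\lambda$ is weakly local, then $\Lie_{X_s}\sigma=0$.

3) If $\lambda$ is weakly local and the $\alpha_s$ vanish on solutions, then $\sigma$ is a pullback from~$\cL_\infty$.
\end{lemma}

\begin{proof}
We first work on the jet space. The forms of contact degree one make up a complex to which Lemma~\ref{koszul} applies,
the free module being generated by $\V u$ and~$\V v$.
Fix an order of integration by parts. It represents each form $\psi$ of type $(1,n)$ as $I\psi-\D J\psi$,
where $I$ is the map of Lemma~\ref{koszul} and the coefficients of $J\psi$ are fixed linear combinations
of total derivatives of the coefficients of~$\psi$.
For $\psi=\V\D\Phi=-\D\V\Phi$ we have $I\psi=0$. Hence $\V\Phi-J\psi$ is closed and, by Lemma~\ref{koszul}, exact.
This gives~\eqref{sigma}, with $\sigma$ the restriction of~$J\psi$. By~\eqref{char},
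\[
\psi=-\D\V v^s\wedge\alpha_s-\V\omega^s\wedge\alpha_s+\gamma^\mu\,\V L^\mu\wedge\vol+\psi',
\]
where the coefficients of $\psi'$ vanish on~$\Lpi$, so that $\psi'$ does not contribute to~$\sigma$.
The first term contributes $\V v^s\wedge\alpha_s$.
The contribution of the next two terms contains only contact forms of~$u$.
Its coefficients are built from total derivatives of products of components of~$\lambda$ with partial derivatives of $G^{si}$ and~$L^\mu$.
All three properties follow from this description.
\end{proof}

\begin{definition}\label{twoline}
The system $\Lp$ over a regular system $\cL$ has the \emph{two-line property} if

(i) $\Lpi$ is connected and has no de Rham cohomology in degrees $1,\dots,n-1$, and

(ii) every closed form of type $(a,q)$ on $\Lpi$ with $a\geqslant1$ and $q\leqslant n-2$ is exact.

\noindent
It is \emph{irreducible} if every function that is defined on an open subset of some $\cL_{(k)}\times\R^p$
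and is annihilated by all~$D_i$ is locally constant.
\end{definition}

These conditions depend only on the solution manifold with its total derivatives.
The two-line theorem~\cite{Vi,Bo} states that (ii) holds for every regular $\ell$-normal system.
Here $\ell$-normality means that no nonzero total differential operator $\nabla$ on the solution manifold satisfies $\nabla\circ\ell=0$,
where $\ell$ is the linearization of the system.
Systems in Kovalevskaya form, possibly with additional unconstrained unknowns, are $\ell$-normal.

\begin{lemma}\label{twolinelemma}
Let $\Lp$ have the two-line property. Then $H^0(\Lp)=\R$ and $H^q(\Lp)=0$ for $0<q<n-1$.
A closed horizontal $(n-1)$-form $\Phi$ on $\Lpi$ is exact if $\V\Phi$ is exact.
\end{lemma}

\begin{proof}
Let $\rho_0$ be a closed horizontal $q$-form with $q<n$ and with $\V\rho_0$ exact. By~(ii), the last condition is automatic for $q<n-1$.
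Using~(ii), we successively find forms $\rho_a$ of type $(a,q-a)$ with $\V\rho_{a-1}+\D\rho_a=0$, $a=1,\dots,q$, and we get $\V\rho_q=0$.
The sum $\rho_0+\dots+\rho_q$ is $\dd$-closed. By~(i), it is constant for $q=0$ and $\dd$-exact for $q>0$.
It remains to take its horizontal component.
\end{proof}

The next lemma is an application of Cauchy characteristics.
A similar integrability statement is familiar in nonlinear control theory~\cite{AMP}.

\begin{lemma}\label{cauchy}
Let $\Lp$ be irreducible, and let $\vartheta_1,\dots,\vartheta_r$ be forms of type $(a,0)$ on~$\Lpi$, $a\geqslant1$.
If each $\Lie_{D_i}\vartheta_j$ is a linear combination of $\vartheta_1,\dots,\vartheta_r$ with functional coefficients,
then all these forms vanish.
\end{lemma}

\begin{proof}
The forms live on some manifold $M=\cL_{(k)}\times\R^p$. Let $\Sigma\subset\Lambda^aT^*M$ be their pointwise span, and put
\[
C=\{\xi\in TM\mid i_\xi\vartheta_j=0,\ i_\xi\dd\vartheta_j\in\Sigma\ \mbox{for all }j\}.
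\]
If some $\vartheta_j$ is nonzero, there is an open set on which $\Sigma$ has constant positive rank and $C$ has constant rank.
There $C\ne TM$. The sections of~$C$ are the vector fields that annihilate the sections of~$\Sigma$ by contraction
and preserve them by Lie derivative. So $C$ is involutive.
By the Frobenius theorem, $C$ annihilates a local function $g$ with $\dd g\ne0$.
On the other hand, $i_{D_i}\vartheta_j=0$ and $i_{D_i}\dd\vartheta_j=\Lie_{D_i}\vartheta_j$.
Since the projections are submersions, every value of~$D_i$ projects into~$C$.
Hence $D_ig=0$, which contradicts irreducibility.
\end{proof}

\begin{corollary}\label{twodim}
For $n=2$, an irreducible system satisfying {\rm(i)} has the two-line property.
\end{corollary}

\begin{proof}
A closed form $\vartheta$ of type $(a,0)$ satisfies $\Lie_{D_i}\vartheta=0$. Apply Lemma~\ref{cauchy} with $r=1$.
\end{proof}

\section{Two-dimensional potential systems and Abelian coverings}\label{SecAbelian}

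Throughout this section all $k_s$ vanish, $\omega^s=\omega^s[u]$, and $\Lp$ has the two-line property.
A form on $\Lpi$ is \emph{invariant} if it is preserved by constant shifts of the potentials.
The invariant horizontal forms are exactly those free of potentials.

Let $\varepsilon^1,\dots,\varepsilon^p$ be a basis of~$\R^p$, and write $\Lambda^j=\Lambda^j\R^p$.
On forms with values in~$\Lambda^j$ we define
$\delta(\phi\otimes\varepsilon)=\Lie_{X_s}\phi\otimes(\varepsilon\wedge\varepsilon^s)$.
This differential preserves types and commutes with~$\D$. For $j=0$ its kernel consists of the invariant forms.
For $j\geqslant1$ every $\delta$-closed element is $\delta$-exact, by the Poincar\'e lemma in the variables~$v$.

Let $\phi_0$ be a form of type $(a,q)$, $q<n$. A \emph{descent} of $\phi_0$ is a sequence of $\Lambda^j$-valued forms $\phi_j$
of types $(a,q-j)$ such that $\delta\phi_{j-1}=\D\phi_j$, $j=1,\dots,q$. We call $\delta\phi_q$ its \emph{end}.

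\begin{lemma}\label{descent}
1) If $\delta\phi_0$ is exact, then $\phi_0$ has a descent whose end is a constant element of $\Lambda^{q+1}$ for $a=0$ and is zero for $a\geqslant1$.

2) If some descent has zero end, then $\phi_0$ is the sum of an invariant form and an exact form.

3) If $a=0$ and $\phi_0$ is such a sum, then every descent of $\phi_0$ has zero end.
\end{lemma}

\begin{proof}
All statements are immediate for $q=0$, so let $q\geqslant1$.

1) If $\delta\phi_{j-1}=\D\phi_j$, then $\D\delta\phi_j=0$. The horizontal degree $q-j$ of $\delta\phi_j$ is at most $n-2$.
By condition~(ii) and Lemma~\ref{twolinelemma}, $\delta\phi_j$ is exact for $j<q$, and $\delta\phi_q$ is as claimed.

2) Since $\delta\phi_q=0$, we have $\phi_q=\delta\zeta_{q-1}$. Put $\zeta_q=0$.
If $\phi_j=\D\zeta_j+\delta\zeta_{j-1}$, then $\delta(\phi_{j-1}-\D\zeta_{j-1})=0$.
For $j>1$ this gives the same representation of $\phi_{j-1}$. For $j=1$ it says that $\phi_0-\D\zeta_0$ is invariant.

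3) We have $\delta\phi_0=\D\delta\zeta_0$ for some~$\zeta_0$.
If $\delta\phi_{j-1}=\D\delta\zeta_{j-1}$, then $\phi_j-\delta\zeta_{j-1}$ is closed, and Lemma~\ref{twolinelemma} applies to it.
For $j<q$ it equals some $\D\zeta_j$, whence $\delta\phi_j=\D\delta\zeta_j$. For $j=q$ it is constant, whence $\delta\phi_q=0$.
\end{proof}

Take $c=c_{s_1\dots s_r}\varepsilon^{s_1}\wedge\dots\wedge\varepsilon^{s_r}\in\Lambda^r$ with skew-symmetric coefficients, $1\leqslant r\leqslant n$. Put
\[
c(\omega)=c_{s_1\dots s_r}\,\omega^{s_1}\wedge\dots\wedge\omega^{s_r},\qquad
\Gamma(c)=c_{s_1\dots s_r}\,v^{s_1}\omega^{s_2}\wedge\dots\wedge\omega^{s_r}.
\]
Then $\D\Gamma(c)=c(\omega)$ on~$\Lpi$. The forms
\[
\Gamma_j=c_{s_1\dots s_r}\,v^{s_{j+1}}\omega^{s_{j+2}}\wedge\dots\wedge\omega^{s_r}\otimes\varepsilon^{s_1}\wedge\dots\wedge\varepsilon^{s_j},
\qquad j=0,\dots,r-1,
\]
make up a descent of $\Gamma(c)$ with end~$c$. Statement~3 of Lemma~\ref{descent} therefore gives the following.

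\begin{corollary}\label{nontrivial}
If $\Gamma(c)$ is the sum of a form free of potentials and an exact form on~$\Lpi$, then $c=0$.
\end{corollary}

\begin{theorem}\label{abelian}
Let $\Lp$ be a two-dimensional potential system or an Abelian covering with the two-line property.
For a conservation law $\mathcal F$ of~$\Lp$, the following conditions are equivalent:

1) $\mathcal F$ has a weakly local characteristic;

2) the derivatives of $\mathcal F$ with respect to the potentials are zero conservation laws;

3) $\mathcal F$ contains a form $\Gamma(c)+\eta[u]$ with $c\in\Lambda^n$;

4) $\mathcal F$ has a gauge-invariant characteristic.

\noindent
The element $c$ is determined by~$\mathcal F$, and it vanishes if and only if $\mathcal F$ is induced.
An element $c\in\Lambda^n$ arises in this way if and only if $c(\omega)$ is exact on~$\cL$.
\end{theorem}

\begin{proof}
Assume condition~1. Apply $\Lie_{X_s}$ to~\eqref{sigma}. By Lemma~\ref{green}, $\V(\Lie_{X_s}\Phi)$ is exact.
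By Lemma~\ref{twolinelemma}, the closed form $\Lie_{X_s}\Phi$ is then exact, which is condition~2.

Assume condition~2, and let $\Phi\in\mathcal F$. By Lemma~\ref{descent}, $\Phi$ has a descent with a constant end $c\in\Lambda^n$.
Then $\Phi-\Gamma(c)$ has a descent with zero end, and the same lemma gives condition~3.
Condition~3 implies condition~4 by Theorem~\ref{gauge}. Condition~4 implies condition~1 because $\D v=\omega$ on solutions.

Corollary~\ref{nontrivial} shows that $c$ is unique and vanishes precisely for the induced laws.
The form $\Gamma(c)+\eta$ is closed on $\Lpi$ if and only if $c(\omega)+\D\eta=0$ on~$\cL_\infty$.
\end{proof}

This proves the isomorphism in part~C of Theorem~\ref{main}.
For $p<n$ we have $\Lambda^n=0$, and the four conditions say that $\mathcal F$ is induced.
For $n=2$ the additional laws have the form $c_{st}v^s\omega^t+\eta[u]$ with a skew-symmetric matrix~$(c_{st})$.

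\section{Standard potentials}\label{SecStandard}

Let $n\geqslant3$ and $k_s=n-2$ for all~$s$. In components, \eqref{pot} reads $D_jv^{sij}=G^{si}$ with $v^{sij}=-v^{sji}$,
where the $G^s$ are conserved vectors of~$\cL$. The potential components $\alpha_s$ of a characteristic are now 1-forms.

\begin{theorem}\label{standard}
If $n=3$, assume that the classes $[\omega^s]\in\CL(\cL)$ are linearly independent over $H^0(\cL)$.
Every conservation law of the standard potential system $\Lp$ contains a form
\begin{equation}\label{linear}
v^s\wedge\theta_s[u]+\eta[u],\qquad\mbox{where}\quad \D\theta_s=0,\quad \omega^s\wedge\theta_s+\D\eta=0\quad\mbox{on }\cL_\infty .
\end{equation}
Assigning the classes $[\theta_s]$ to this law gives an exact sequence
\[
H^0(\cL)^p\to\CL(\cL)\to\CL(\Lp)\to H^1(\cL)^p\to H^n(\cL),
\]
whose first and last maps are $(\chi_s)\mapsto\omega^s\wedge\chi_s$.
For any characteristic of the law, the forms $\alpha_s-\theta_s$ are exact on~$\Lp$.
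The law is induced if and only if all $\alpha_s$ are exact on~$\Lp$.
\end{theorem}

\begin{proof}
By Theorem~\ref{reduction} we may compute in~$\mathcal M$.
For $n\geqslant4$ we have $2(n-2)>n-1$, so the elements of degree $n-1$ are the sums $e^s\theta_s+\eta$.
For $n=3$ there may be a further term $c_{st}e^se^t$ with skew-symmetric $c_{st}\in A$.
If such an element is closed, then $\D c_{st}=0$ and $2c_{st}\omega^s+\D\theta_t=0$. Hence $c_{st}=0$ by the independence assumption.
The element $e^s\theta_s+\eta$ is closed exactly under the conditions in~\eqref{linear}.
The exact elements of degree $n-1$ are
\[
\D(e^sg_s+\zeta)=(-1)^ne^s\,\D g_s+\omega^sg_s+\D\zeta,\qquad g_s\in A,\quad\zeta\in\Omega^{n-2}(A).
\]
These descriptions of closed and exact elements give the exact sequence.

Now linearize~\eqref{char} with respect to~$v$ and restrict the coefficients to~$\Lpi$.
Denoting the linearization of $\Phi$ by~$\Phi'$, we obtain $\D\Phi'=\D\w^s\wedge\alpha_s$ in $\Omega(F_{n-2}^{\,p}\otimes\tilde A)$. Thus
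\[
\D(\Phi'-\w^s\wedge\alpha_s)=-(-1)^n\,\w^s\wedge\D\alpha_s .
\]
The right-hand side contains no derivatives of the~$\w^s$.
By Lemma~\ref{koszul}, $\D\alpha_s=0$ on $\Lpi$ and $\Phi'-\w^s\wedge\alpha_s$ is exact.
Projection to $W\otimes\tilde A$ turns $\Phi'$ into $\delta\Phi$, where $\delta$ is the differential along~$Z$.
By~\eqref{linear}, $\delta\Phi$ is cohomologous to $\w^s\wedge\theta_s$.
So $\w^s\wedge(\alpha_s-\theta_s)$ is exact, and by Lemma~\ref{shift} each $\alpha_s-\theta_s$ is exact on~$\Lp$.
Finally, the part of $\mathcal M$ of degree zero is~$A$, so Theorem~\ref{reduction} shows that $H^1(\cL)\to H^1(\Lp)$ is injective.
Therefore $\alpha_s$ is exact on~$\Lp$ if and only if $\theta_s$ is exact on~$\cL$.
\end{proof}

This proves part~B of Theorem~\ref{main}. Exactness at $\CL(\cL)$ is the analogue of a result of Krasil'shchik~\cite{Kr} for $n=2$.

\begin{corollary}\label{nogo}
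Let $n\geqslant3$, $H^0(\cL)=\R$ and $H^1(\cL)=0$.
Consider a finite tower of standard potential systems over~$\cL$, each built from linearly independent conservation laws of the preceding one.
Then every conservation law of every system in the tower is induced by a conservation law of~$\cL$.
\end{corollary}

\begin{proof}
For one step this is Theorem~\ref{standard}, whose exact sequence does not rely on nondegeneracy.
So it suffices to show that $\Lp$ inherits the hypotheses.
In degrees 0 and~1, $\mathcal M$ differs from $\Omega(A)$ only for $n=3$, by the elements $e^sg_s+\zeta$.
If such an element is closed, the $g_s$ are constants and $g_s\omega^s$ is exact on~$\cL$, so $g_s=0$.
Hence $H^q(\Lp)=H^q(\cL)$ for $q=0,1$.
\end{proof}

By Lemma~\ref{twolinelemma}, the hypotheses hold for each regular $\ell$-normal system with a contractible solution manifold.
In particular, they hold for Kovalevskaya systems on contractible domains.

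\section{General coverings}\label{SecGeneral}

For a general covering, it is proved in~\cite{KP} that a conservation law is induced if and only if
it has a characteristic identically of the form $(0,\gamma^\mu[u])$.
For irreducible coverings with two independent variables, it is enough to have this form on solutions.

\begin{theorem}\label{general}
Let $n=2$, and let $\Lp$ be an irreducible covering, with fiber~$\R^p$, of a regular totally nondegenerate system.
A conservation law of $\Lp$ is induced if and only if it has a weakly local characteristic whose potential components vanish on solutions.
\end{theorem}

\begin{proof}
Only sufficiency needs a proof. With the notation of Lemma~\ref{green}, put $\Theta=\Phi+\rho$.
Then $\dd\Theta=\sigma+\V\rho$, where $\sigma$ is a pullback from $\cL_\infty$ and $\V\rho$ has type $(2,0)$.
So the forms $\vartheta_s=i_{X_s}\dd\Theta=i_{X_s}\V\rho$ have type $(1,0)$.
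The form $\Lie_{D_i}\dd\Theta=\dd(i_{D_i}\sigma)$ is again a pullback from~$\cL_\infty$. Hence
\[
\Lie_{D_i}\vartheta_s=i_{[D_i,X_s]}\dd\Theta=-\frac{\p G^{ti}}{\p v^s}\,\vartheta_t .
\]
By Lemma~\ref{cauchy}, all $\vartheta_s$ vanish.
The homotopy formula for the contraction $v\mapsto\tau v$ now gives $\Theta=\Theta_0+\dd g$, where $\Theta_0$ is a pullback from~$\cL_\infty$.
Taking horizontal components, we see that $\Phi-\D g$ is free of potentials.
\end{proof}

\section{A corrected criterion for purely potential conservation laws}\label{SecCriterion}

We return to the setting of Section~\ref{SecAbelian}.
Complete reduction of a characteristic means the elimination of all derivatives of potentials of positive order
and of the constrained derivatives of~$u$.
A characteristic is weakly local precisely when the resulting tuple contains no potentials.
This tuple need not be a characteristic, so statement~2 of Theorem~\ref{gauge} cannot be applied to it.
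The missing condition can, however, be tested on the same tuple.

\begin{proposition}\label{criterion}
Let $(\alpha_s,\gamma^\mu)$ be any weakly local characteristic of a conservation law~$\mathcal F$,
and let $c$ be the element attached to $\mathcal F$ in Theorem~\ref{abelian}. Then
\begin{equation}\label{alpha}
[\alpha_s]=n\,c_{ss_2\dots s_n}[\omega^{s_2}\wedge\dots\wedge\omega^{s_n}]\quad\mbox{in }\CL(\cL).
\end{equation}
The law $\mathcal F$ is purely potential if and only if some $\alpha_s$ is a nontrivial conservation law of~$\cL$.
\end{proposition}

\begin{proof}
The characteristic constructed in~\eqref{CSchar} satisfies~\eqref{alpha}, since there $P(f)=c(f)$.
Subtracting it, we reduce the proof of~\eqref{alpha} to the case $\mathcal F=0$.
Then $\Phi$ is exact on~$\Lpi$, and~\eqref{sigma} gives $\sigma=\D\rho_0$ for a form $\rho_0$ of type $(1,n-2)$.
Since $\sigma$ is invariant, $\delta\rho_0$ is closed and hence exact by condition~(ii).
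By statements~1 and~2 of Lemma~\ref{descent}, we can choose $\rho_0$ invariant.
The field $X_s$ is vertical and commutes with the~$D_i$, so $i_{X_s}$ anticommutes with~$\D$.
Thus $\alpha_s=i_{X_s}\sigma=-\D(i_{X_s}\rho_0)$, where the horizontal form $i_{X_s}\rho_0$ is free of potentials. This proves~\eqref{alpha}.

If $\mathcal F$ is induced, then $c=0$ and all $[\alpha_s]$ vanish.
Conversely, let $[\alpha_s]=0$ for a fixed~$s$, and let $b\in\Lambda^{n-1}$ have the coefficients $c_{ss_2\dots s_n}$.
Then $b(\omega)=\D\zeta[u]$ on~$\cL_\infty$, so $\Gamma(b)-\zeta$ is a closed $(n-2)$-form on~$\Lpi$.
By Lemma~\ref{twolinelemma} it is exact or, for $n=2$, constant. Corollary~\ref{nontrivial} gives $b=0$.
If this holds for all~$s$, then $c=0$.
\end{proof}

Thus there are two kinds of purely potential conservation laws.
Those of the first kind have no weakly local characteristic.
Those of the second kind have one, and they are detected by Proposition~\ref{criterion}.

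\section{Examples}\label{SecExamples}

The conserved quantities below are elementary or classical. Our purpose is to show that the cases allowed by Theorem~\ref{main} occur.

\medskip

\noindent{\bf The free Schr\"odinger equation.}
The system $u^1_t=u^2_{xx}$, $u^2_t=-u^1_{xx}$ has the potential system
\[
v^1_t=u^2_x,\quad v^1_x=u^1,\quad v^2_t=-u^1_x,\quad v^2_x=u^2 .
\]
These four equations are in Kovalevskaya form with respect to~$x$, so the two-line property holds. We have the identity
\begin{gather*}
D_t(v^1v^2_x-v^2v^1_x)-D_x\bigl(v^1v^2_t-v^2v^1_t+(u^1)^2+(u^2)^2\bigr)\\
\qquad=2v^2_x(v^1_t-u^2_x)+2u^1_x(v^1_x-u^1)-2v^1_x(v^2_t+u^1_x)+2u^2_x(v^2_x-u^2).
\end{gather*}
The corresponding law contains the form $v^1\omega^2-v^2\omega^1+((u^1)^2+(u^2)^2)\,\dd t$.
It has $c\ne0$ and so is purely potential.
Nevertheless, complete reduction of its characteristic gives the tuple $2(u^2,u^1_x,-u^1,u^2_x)$, which contains no potentials.

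All characteristics of a given law of a Kovalevskaya system agree on solutions \cite[Theorem~4.26]{Ol}.
A completely reduced characteristic of this law would therefore be local, which Theorem~\ref{gauge} excludes.
Hence this purely potential law has no completely reduced characteristic at all,
contrary to the criterion and the accompanying remark in the introduction of~\cite{KP}.
Theorem~1 of~\cite{KP}, understood as a statement on local characteristics, is not affected.

\medskip

\noindent{\bf The Heisenberg ferromagnet.}
Let ${\bf S}_t={\bf S}\times{\bf S}_{xx}$, where ${\bf S}$ takes values in a contractible chart of the unit sphere.
The vector-valued form $\omega={\bf S}\,\dd x+{\bf S}\times{\bf S}_x\,\dd t$ defines three potentials ${\bf v}$.
If $D_xg=0$, inspection of the highest derivative shows that $g$ is locally a function of $(t,x,{\bf v})$.
The equation $g_x+{\bf S}\cdot\nabla_{\bf v}g=0$ on an open subset of the sphere then gives $g=g(t)$.
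So the covering is irreducible and Corollary~\ref{twodim} applies.
Combining the cross and exterior products, we find $\omega\times\omega=-2\D({\bf S}\,\dd t)$.
Thus every $c\in\Lambda^2\R^3$ occurs. Modulo induced laws, the laws with weakly local characteristics form a space of dimension exactly three.
It is spanned by the components of ${\bf v}\times\omega+2{\bf S}\,\dd t$, whose density ${\bf v}\times{\bf v}_x$
gives the impulse of a vortex filament.

\medskip

\noindent{\bf Volume-preserving maps.}
Let $p=n\geqslant2$ and $\omega^s=u^{si}\dd x_i$, where the matrix $(u^{si})$ ranges over a small ball around the identity.
Let $\cL$ be the system $\D\omega^s=0$, $\omega^1\wedge\dots\wedge\omega^n=\vol$.
Its potential system is equivalent to the equation $\det(\p v^s/\p x_i)=1$, which can be solved for $\p v^1/\p x_1$.
The variables $x$ and the unconstrained derivatives of~$v$ of positive order are coordinates on~$\cL_\infty$.
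Hence $\cL$ is regular and totally nondegenerate, and $\Lp$ has the two-line property. The form
\[
v^1\omega^2\wedge\dots\wedge\omega^n-x_1\,\dd x_2\wedge\dots\wedge\dd x_n
\]
is closed on~$\Lpi$ and differs from $\Gamma(\varepsilon^1\wedge\dots\wedge\varepsilon^n)-x_1\,\dd x_2\wedge\dots\wedge\dd x_n$ by an exact form.
By Theorem~\ref{abelian}, it defines a purely potential conservation law with a weakly local characteristic.
So the bound $p<n$ is sharp for every~$n$, and the proof of Theorem~\ref{main} is complete.

\medskip

\noindent{\bf Crossed static fields.}
Let $n=3$, and let $\cL$ be the system $\mathop{\rm curl}{\bf E}=0$, $\mathop{\rm div}{\bf B}=0$, ${\bf E}\cdot{\bf B}=0$ on the domain $E_1>0$.
Introduce the standard potential by $\mathop{\rm curl}{\bf v}={\bf B}$.
The form $\theta={\bf E}\cdot\dd x$ satisfies the conditions in~\eqref{linear} with $\eta=0$, and gives the conserved vector ${\bf v}\times{\bf E}$.
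Consider the solutions ${\bf E}=(\varphi(x_1),0,0)$, ${\bf B}=(0,1,0)$ with arbitrary $\varphi>0$.
If $\theta$ were exact on~$\cL$, the integral of $\varphi$ over an interval would be determined by the jets of $\varphi$ at the endpoints,
which is false. Hence no element $e\,\theta+\eta$ is exact in~$\mathcal M$.
By Theorem~\ref{reduction}, the law is purely potential although no gauge is imposed.
Thus Corollary~\ref{nogo} does not extend to arbitrary initial systems.

\end{document}
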